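\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\calE}{{\mathcal{E}}}
\newcommand{\calK}{{\mathcal{K}}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of $\calE^2=\Prim(E^2)$]{A short proof of the isomorphism $\calE^2=\Prim(E^2)$ for knot spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 57Q45; Secondary: 55P62, 57R40}
\keywords{knot spaces, Bousfield-Kan spectral sequence, Chevalley-Eilenberg complex}

\begin{abstract}
Lambrechts and Turchin identified the second term of the rational homotopy Sinha spectral sequence for long knots with the primitives in the second term of the homology one. We give a direct proof of their theorem by writing down a basis of the homology term. It consists of concatenations of homotopy cycles.
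\end{abstract}

\maketitle

\sloppy

\section{Introduction}\label{s1}

The cosimplicial model of D.~Sinha~\cite{Sinha-OKS,Sinha-TKS} gives two spectral sequences for the space $\overline{Emb}$ of long knots modulo immersions in $\R^d$, $d\geq 4$. One, $E^r$, computes its rational homology, and the other, $\calE^r$, its rational homotopy. In~\cite[Theorem~3.1]{LT} P.~Lambrechts and V.~Turchin proved that
$$
\calE^2\cong\Prim(E^2),
$$
together with the dual statement. The part concerning chord diagrams was found independently by J.~Conant~\cite{Conant}. The theorem can also be deduced from the Milnor-Moore theorem~\cite{MM} and the collapse of both spectral sequences~\cite{ALTV,LTV}, which rests on the formality of the little discs operad.

The proof in~\cite{LT} is a zig-zag of three quasi-isomorphisms passing through Harrison complexes, which are cofree Lie coalgebras on commutative $dg$-algebras. For it one has to know beforehand that the cohomology term $E_2$ is a polynomial algebra, to know the Harrison homology of polynomial algebras, and to commute the Harrison complex with totalization.

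The proof below needs none of these three steps. We place the homotopy $\calE^1$ term inside a Chevalley-Eilenberg complex computing $E^2$. Homotopy classes on disjoint sets of points have zero Whitehead bracket, so homotopy cycles put side by side form a cycle of this complex. By the Eilenberg-Zilber theorem such cycles give a basis of its homology. Thus the isomorphism is induced by an inclusion, and the polynomiality of $E^2$ and the correspondence of bigradings are read off from the basis.

Two classical ingredients are shared with~\cite{LT}: the Eilenberg-Zilber theorem, and the Koszul duality between the cohomology and the homotopy of configuration spaces~\cite{Kohno,CohG}. We need the latter only in a form that follows from a dimension count, which we include. Our Chevalley-Eilenberg complexes are those used as models of the little discs by D.~Tamarkin~\cite{Tam} and B.~Fresse~\cite[\S II.14.1]{Fresse}. After~\cite{LT}, the closest work is~\cite{ALTV}, where the cosimplicial homotopy Lie algebra is realized by a cosimplicial space whose totalization is an $H$-space. Our argument may be viewed as the Cartan-Serre theorem for that $H$-space, carried out directly on chains.

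The theorem is stated in Section~\ref{s2}. Section~\ref{s3} contains the two standard lemmas, and Section~\ref{s4} the proof.

\section{Explicit description of the spectral sequences}\label{s2}

All coefficients are rational and $d\geq 4$ is fixed. The $n$-th component $C^n$ of Sinha's model has the homotopy type of the space of configurations of $n$ points in $\R^d$. The cofaces $d^1,\ldots,d^n$ double a point, and $d^0$, $d^{n+1}$ add a new first or last point. The codegeneracies $s^1,\ldots,s^n$ forget a point. Put
$$
A^n=H_*(C^n),\qquad A_n=H^*(C^n),\qquad L^n=\pi_*(C^n)\otimes\Q .
$$

For a cosimplicial graded vector space $X^\bullet$, let $\Tot X^\bullet=\bigoplus_n NX^n$, where $NX^n=\bigcap_j\ker s^j$, with the differential $\delta=\sum_j(-1)^jd^j$. An element $x\in NX^n$ of degree $|x|$ has {\it total degree} $|x|-n$. Then
$$
E^2=H(\Tot A^\bullet),\qquad \calE^2=H(\Tot L^\bullet).
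$$
These spaces are finite-dimensional in each bidegree. Their bigraded duals are the cohomology term $E_2$ and the cohomotopy term $\calE_2$.

\subsection{$A_n$ and $L^n$}\label{ss21}
By~\cite{Arn,Coh}, the graded commutative algebra $A_n$ has dimension $n!$ and is presented by generators $a_{ij}=(-1)^da_{ji}$, $1\leq i\neq j\leq n$, of degree $d-1$ and relations
\begin{equation}\label{eqA}
a_{ij}^2=0,\qquad a_{ij}a_{jk}+a_{jk}a_{ki}+a_{ki}a_{ij}=0 .
\end{equation}

The Whitehead bracket on $L^n$ is graded symmetric of degree $-1$. Let $\alpha_{ij}=(-1)^d\alpha_{ji}$ be the classes of degree $d-1$ dual to the $a_{ij}$ under the Hurewicz isomorphism. By~\cite{CohG,SS} they generate $L^n$, with relations
\begin{equation}\label{eqL}
[\alpha_{ij},\alpha_{kl}]=0,\qquad
[\alpha_{ij},\alpha_{jk}]=[\alpha_{jk},\alpha_{ki}]=[\alpha_{ki},\alpha_{ij}]
\end{equation}
for distinct $i,j,k,l$. Forgetting the last point is a fibration with a section, whose fiber is homotopy equivalent to a wedge of $n-1$ spheres~\cite{FN}. So $s^n\colon L^n\to L^{n-1}$ is onto, and its kernel is the free Lie algebra on $\alpha_{1n},\ldots,\alpha_{n-1,n}$.

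As in~\cite{LT}, the number of generators in a monomial is called its {\it complexity}. Complexity $c$ means degree $(d-1)c$ in $A_n$ or $A^n$, and degree $(d-2)c+1$ in $L^n$. Hence cofaces and codegeneracies preserve it.

\subsection{The bialgebra $E^2$}\label{ss22}
Consider the morphism of algebras $A_{m+n}\to A_m\otimes A_n$ given for $i<j$ by
\begin{equation}\label{eqcut}
a_{ij}\longmapsto
\begin{cases}
a_{ij}\otimes 1,& j\leq m;\\
1\otimes a_{i-m,j-m},& i>m;\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
The {\it concatenation} $x*y$ of $x\in NA^m$ and $y\in NA^n$ is the image of $(-1)^{n|x|}x\otimes y$ under the dual map. The coproduct $\Delta$ of $\Tot A^\bullet$ is the diagonal $A^n\to A^n\otimes A^n$ followed by the Eilenberg-MacLane map
\begin{equation}\label{eqEM}
EM(u\otimes v)=\sum_{I\sqcup J=\{1,\ldots,n\}}(-1)^{|u|\cdot\#J}\sgn(I,J)\; u|_I\otimes v|_J .
\end{equation}
Here $u|_I$ is obtained from $u$ by the codegeneracies that forget the points outside $I$, and $\sgn(I,J)$ is the sign of the shuffle.

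These operations make $E^2$ a bialgebra with a graded commutative product~\cite{T-HLN}. The commutativity is that of the cup product in the Hochschild cohomology of an operad~\cite{GV}, here the Poisson operad $A^\bullet$.

Write $S(W)=\bigoplus_r S^r(W)$ for the free graded commutative algebra on $W$, regarded as a bialgebra in which $W$ is primitive. We can now state the theorem.

\begin{theorem}[Lambrechts-Turchin]\label{main}
There is a map $h\colon\calE^2\to E^2$, preserving the complexity and the total degree, that extends to an isomorphism of bialgebras $S(\calE^2)\cong E^2$. In particular,

{\rm (i)} $\calE^2$ is isomorphic to $\Prim(E^2)$;

{\rm (ii)} $\calE_2$ is isomorphic to $\Prim(E_2)$.
\end{theorem}

\section{Notation and two standard lemmas}\label{s3}

\subsection{Symmetric powers}\label{ss31}
For $x\in X^m$ and $y\in Y^n$, put
$$
x'=d^{m+n}\cdots d^{m+1}x\in X^{m+n},\qquad y''=(d^0)^m y\in Y^{m+n}.
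$$
The Alexander-Whitney map is
$$
AW\colon \Tot X^\bullet\otimes\Tot Y^\bullet\to\Tot(X^\bullet\otimes Y^\bullet),\qquad
x\otimes y\mapsto(-1)^{n|x|}x'\otimes y''.
$$
The Eilenberg-Zilber theorem~\cite[\S 29]{May}, in cosimplicial form, says that $AW$ and $EM$ are natural associative chain maps that induce mutually inverse isomorphisms in homology. Moreover $EM$ commutes with the interchange of factors.

Composing $AW$ with the multiplication of $S(L^\bullet)$, we get an associative product
\begin{equation}\label{eqprod}
u*v=(-1)^{n|u|}\,u'v'',\qquad u\in NS(L^m),\quad v\in NS(L^n),
\end{equation}
on $\Tot S(L^\bullet)$, of which $\delta$ is a derivation. Choose bihomogeneous cycles $w_1,w_2,\ldots$ in $\Tot L^\bullet$ representing a basis of $\calE^2$. An {\it ordered product} of length $r$ is an element
$$
w_{t_1}*\cdots*w_{t_r},\qquad t_1\leq\cdots\leq t_r,
$$
in which no factor of odd total degree is repeated. The empty product is $1$.

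\begin{lemma}[cf.\ {\cite[Section~5.3]{LT}}]\label{lsym}
The ordered products of length $r$ represent a basis of $H(\Tot S^r(L^\bullet),\delta)$.
\end{lemma}

\begin{proof}
The iterated map $AW$ induces an isomorphism $(\calE^2)^{\otimes r}\to H(\Tot((L^\bullet)^{\otimes r}))$. It is equivariant for the symmetric group, since its inverse is induced by $EM$. Now take coinvariants. Over $\Q$ this functor is exact, so it commutes with normalization and with homology.
\end{proof}

\subsection{The Chevalley-Eilenberg complex}\label{ss32}
Let $K^n$ be the coalgebra $S(L^n)$ with the differential
\begin{equation}\label{eqCE}
\partial(x_1\cdots x_r)=\sum_{i<j}\pm[x_i,x_j]\,x_1\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots x_r,
\end{equation}
where $\pm$ is the Koszul sign of moving $x_i$, $x_j$ to the front. The differential preserves the total complexity and lowers the {\it length} $r$ by one. By functoriality $K^\bullet$ is a cosimplicial $dg$-coalgebra.

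The graded dual $K_n$ of $K^n$ is a commutative $dg$-algebra, freely generated by the dual of $L^n$. Its cohomology is the Lie algebra cohomology $H^*(L^n)$. Its generators of complexity one are the $a_{ij}$. Let $\rho\colon K_n\to A_n$ be the morphism of algebras that sends $a_{ij}$ to $a_{ij}$ and kills the generators of higher complexity. Let $\iota\colon A^n\to K^n$ be its dual.

\begin{lemma}[cf.\ {\cite{Kohno,CohG,Fresse}}]\label{lCE}
The map $\iota\colon A^\bullet\to K^\bullet$ is a morphism of cosimplicial $dg$-coalgebras, and a quasi-isomorphism for each $n$.
\end{lemma}

\begin{proof}
The map $\rho$ is simplicial because the Hurewicz isomorphism is natural. To see that it is a chain map, we must check that it kills the differential of each generator $\xi$. Up to sign, the image of this differential is
$$
\frac12\sum_{i<j}\sum_{k<l}\xi\bigl([\alpha_{ij},\alpha_{kl}]\bigr)\,a_{ij}a_{kl}.
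$$
The terms with two distinct indices vanish by~\eqref{eqA}, and those with four by~\eqref{eqL}. By~\eqref{eqL}, the terms with three given indices add up to a multiple of $a_{ij}a_{jk}+a_{jk}a_{ki}+a_{ki}a_{ij}=0$.

The $a_{ij}$ are cocycles in $K_n$ and generate $A_n$, so $H^*(L^n)\to A_n$ is onto. It remains to show that $\dim H^*(L^n)\leq n!$. The kernel $F$ of $L^n\to L^{n-1}$ is free on $n-1$ generators, so its cohomology consists of $H^0(F)=\Q$ and $H^1(F)=\Q^{n-1}$. Each of these lies in a single complexity, so $L^{n-1}$ acts on it trivially. The Hochschild-Serre spectral sequence $H^*(L^{n-1})\otimes H^*(F)\Rightarrow H^*(L^n)$ gives $\dim H^*(L^n)\leq n\dim H^*(L^{n-1})$. Since $L^0=0$, the bound follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s4}

Let $\calK=\Tot K^\bullet$, with differential $D=\delta+(-1)^n\partial$ on $NK^n$. It has the product~\eqref{eqprod}, and a coproduct $\Delta$ defined through $EM$ as in Section~\ref{ss22}. Its part of length one is the subcomplex $\Tot L^\bullet$, so we have
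\begin{equation}\label{eqh}
\Tot L^\bullet\hookrightarrow\calK\stackrel{\iota}{\longleftarrow}\Tot A^\bullet .
\end{equation}
In complexity $c$ only the lengths $r\leq c$ occur, so the bicomplex $\calK$ has finitely many rows there. Hence Lemma~\ref{lCE} shows that $\iota$ is a quasi-isomorphism. We define $h\colon\calE^2\to E^2$ as the map induced by~\eqref{eqh}.

Being a morphism of cosimplicial coalgebras, $\iota$ respects $\Delta$. It also respects $*$. Indeed, the dual of $u\otimes v\mapsto u'v''$ is a morphism of algebras $K_{m+n}\to K_m\otimes K_n$ that preserves length and complexity and is given by~\eqref{eqcut} on the $a_{ij}$, so it commutes with $\rho$.

Now comes the main point. For $x\in L^m$ and $y\in L^n$, the element $x'$ involves only the $\alpha_{ij}$ with $i,j\leq m$, and $y''$ only those with $i,j>m$. By~\eqref{eqL} and the Jacobi identity,
$$
[x',y'']=0 .
$$
So in formula~\eqref{eqCE} for $\partial(u'v'')$ every bracket of a factor of $u'$ with a factor of $v''$ vanishes, and
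$$
\partial(u'v'')=(\partial u)'v''+(-1)^{|u|}u'(\partial v)''.
$$
Thus $D$ is a derivation of $*$. In particular, {\it the ordered products are cycles for $D$}.

Let $B\subset\calK$ be their span, a subcomplex with zero differential. Filter $B$ and $\calK$ by the subcomplexes of length $\leq r$. The successive quotients of $\calK$ are the complexes $(\Tot S^r(L^\bullet),\delta)$, so by Lemma~\ref{lsym} the inclusion $B\subset\calK$ is a quasi-isomorphism on each quotient. The filtration is finite in each complexity, and the five lemma gives $B\cong H(\calK)\cong E^2$. So the ordered products form a basis of the commutative algebra $E^2$. In other words, $h$ extends to an isomorphism of algebras $S(\calE^2)\cong E^2$.

Finally, let $x\in NL^n$. Its diagonal in $K^n\otimes K^n$ is $x\otimes1+1\otimes x$. All codegeneracies kill $x$, so $x|_I=0$ unless $I=\{1,\ldots,n\}$, and~\eqref{eqEM} gives $\Delta x=x\otimes1+1\otimes x$. Hence the image of $h$ is primitive, and $S(\calE^2)\cong E^2$ is an isomorphism of bialgebras.

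The primitives of $S(W)$ are exactly $W$, since the coproduct followed by the product multiplies $S^r(W)$ by $2^r$ and a primitive by $2$. This proves~(i). The primitives of the dual bialgebra are the functionals vanishing on $S^0(W)$ and $S^{\geq2}(W)$, and they form the dual of $W$. This proves~(ii). \qed

\section{Bigradings and an example}\label{s5}

In complexity $c$, an element of $NL^n$ has total degree $(d-2)c+1-n$, and an element of $NA^m$ has total degree $(d-1)c-m$. These agree when $m=n+c-1$. Therefore $h$ restricts to isomorphisms
$$
\calE^2_{-n,\,(d-2)c+1}\;\cong\;\Prim(E^2)_{-(n+c-1),\,(d-1)c},
$$
which is the correspondence described in~\cite[Section~4]{LT}.

For example, take the cycle $[\alpha_{13},\alpha_{23}]\in NL^3$, of complexity $2$ and total degree $2d-6$. In $\calK$ one has
$$
D(\alpha_{13}\alpha_{23})=-[\alpha_{13},\alpha_{23}]-\alpha_{13}\alpha_{24}-\alpha_{14}\alpha_{23}.
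$$
So $h$ sends its class to that of $-\alpha_{13}\alpha_{24}-\alpha_{14}\alpha_{23}$, a combination of the crossed and the nested diagram with two chords. This is the familiar $STU$ resolution of a tripod; compare~\cite{Conant}.

\end{document}
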